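# Monopoles with arbitrary symmetry breaking: a short proof by excision and scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbonneau and Nagy proved that the Nahm transform of Nahm data with reducible poles is an SU(N) monopole on $\mathbb R^3$ with prescribed, arbitrary symmetry breaking. We give a short self-contained proof. After adding an invertible summand, the Dirac–Nahm operator is unitarily equivalent to a scale-invariant model plus a term independent of the point of $\mathbb R^3$. One Neumann series then gives both the rank of the bundle and the asymptotics of the connection. The Bogomolny equation gives the asymptotics of the Higgs field. The proof assumes less at the poles and bounds all derivatives of the remainders.

## 1. Introduction

**Previous results.** Nahm [N] constructed monopoles from solutions of a system of ordinary differential equations. Hitchin [H] established the construction for SU(2). Hurtubise and Murray [HM] treated the classical groups with maximal symmetry breaking, using spectral curves. Cherkis, Larraín-Hubach and Stern [CLS] analysed the related bow construction directly, for irreducible poles.

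The theorem for arbitrary symmetry breaking is due to Charbonneau and Nagy [CN, Theorem 5.1], whose proof is the only one I know in this generality. Cherkis and Stern [CS] have since shown that every finite energy monopole splits asymptotically into abelian ones. Their errors are $o(r^{-1})$, so their result does not give the $O(r^{-2})$ expansion of [CN].

**What is new.** The contribution is a simpler proof of [CN, Theorem 5.1]. It rests on an exact formula,
$$E_x=(1+K_x^*)^{-1}E^0_x,$$
for the fibre of the monopole bundle at large $x$. Here $E^0$ is an explicit sum of line bundles and $K_x$ is small. The formula replaces most of the original argument:

| Conclusion | Proof in [CN] | Proof here |
|---|---|---|
| Rank | Index computation, using regular singular points and a duality argument from [HM] | The formula |
| Connection | Three families of cut-off approximate solutions | The formula, for all charges at once |
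| $\nabla\Phi$ | Further approximate solutions, for the Green's operator | $\nabla\Phi=*F_\nabla$ |
| $\Phi$ | Moment and error estimates for each family | Integration of $\nabla\Phi$ along rays |
| Derivatives of remainders | A separate computation | Scaling, to all orders |

Several ingredients are classical. Section 3 is the standard computation of [N, H, CG]. Comparison with explicit solutions at a pole goes back to [H] and is used in [CLS, CN]. The rotation in Section 5 is a device from excision arguments in index theory; see for example [Bu]. Here it transports the connection and the Higgs field as well as the index.

We assume no result from these papers. We use elementary functional analysis, the weights of $\mathfrak{su}(2)$ representations, the maximum principle, and Hardy's inequality: $\|f/s\|\le 2\|\dot f\|$ for $f\in H^1(0,c)$ with $f(0)=0$ and $c\le\infty$.

## 2. The theorem

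Write $x=r\omega$ with $\omega\in S^2$. Let $\sigma_j$ be the Hermitian Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$, and put $X\cdot\sigma=\sum_jX_j\otimes\sigma_j$. Inner products are antilinear in the first variable. Skew-Hermitian matrices have norm $|\xi|^2=-\operatorname{tr}\xi^2$.

**Symmetry breaking type.** Fix $\lambda_1<\dots<\lambda_n$ and, for each $a$, integers $k_{a,1},\dots,k_{a,r_a}$. Put
$$N=\sum_a r_a,\qquad k_a=\sum_b k_{a,b},\qquad m_a=-(k_1+\dots+k_a),\qquad m_0=0.$$
Assume $m_n=0$ and $\sum_a r_a\lambda_a=0$.

**Nahm data.** The interval $I_a=(\lambda_a,\lambda_{a+1})$ carries the fibre $\mathbb C^{m_a}$. The fibres to the left and right of $\lambda_a$ have orthogonal decompositions
$$\mathbb C^{m_{a-1}}=Z_a\oplus\bigoplus_{k_{a,b}>0}R_{a,b},\qquad \mathbb C^{m_a}=Z_a\oplus\bigoplus_{k_{a,b}<0}R_{a,b}.$$
The two copies of $Z_a$ are identified unitarily, and $Z_1=Z_n=0$. Each $R_{a,b}$ is an irreducible representation of $\mathfrak{su}(2)$ of dimension $|k_{a,b}|$. Its Hermitian generators satisfy $[J_1,J_2]=iJ_3$ and cyclic permutations. On either side of $\lambda_a$, we write $J$ for the direct sum of these generators, extended by zero on $Z_a$.

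Let $W_a$ be a Hermitian space with an orthonormal basis indexed by those $b$ with $k_{a,b}=0$. Nahm data consist of smooth Hermitian $m_a\times m_a$ matrices $X_1,X_2,X_3$ on each $I_a$ and linear maps $B_a:Z_a\otimes\mathbb C^2\to W_a$, subject to three conditions.

* **(N1)** $\dot X_3=-i[X_1,X_2]$, and cyclic permutations.
* **(N2)** On each side of $\lambda_a$, $X+J/(t-\lambda_a)$ is bounded near $\lambda_a$, and the compression of $X$ to $Z_a$ has a limit $X(\lambda_a\pm)$.
* **(N3)** $B_a^*B_a+\big(X(\lambda_a+)-X(\lambda_a-)\big)\cdot\sigma=q_a\otimes1$ for some $q_a\in\operatorname{End}Z_a$.

Taking the trace over $\mathbb C^2$ in (N3) shows that $q_a\ge0$.

**The transform.** Let
$$\mathcal L=\bigoplus_aL^2(I_a,\mathbb C^{m_a}\otimes\mathbb C^2),\qquad W=\bigoplus_aW_a,\qquad \mathcal H=\mathcal L\oplus W.$$
Let $\mathcal D\subset\mathcal L$ consist of those $\psi$ that are $H^1$ on each interval and whose one-sided limits at each $\lambda_a$ lie in $Z_a\otimes\mathbb C^2$ and agree. Give $\mathcal D$ the $H^1$ norm. For $x\in\mathbb R^3$ define $D_x:\mathcal D\to\mathcal H$ by
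$$D_x\psi=\Big(\dot\psi+(x-X)\cdot\sigma\,\psi,\ \big(B_a\psi(\lambda_a)\big)_a\Big).$$
Let $P_x$ be the orthogonal projection onto $E_x=(\operatorname{ran}D_x)^\perp$. On $E$ set
$$\nabla=P\,d,\qquad \Phi=iPtP,$$
where $t$ acts by multiplication on $\mathcal L$ and by $\lambda_a$ on $W_a$.

**Theorem.** *$E$ is a smooth bundle of rank $N$, the pair $(\nabla,\Phi)$ has structure group $\mathrm{SU}(N)$, and $F_\nabla=*\nabla\Phi$.*

*There is an $\mathrm{SU}(N)$ bundle with connection $(E^\infty,\nabla^\infty)=\bigoplus_{a,b}\ell_{a,b}$ over $S^2$, where $\ell_{a,b}$ is a Hermitian line bundle of curvature $\frac i2k_{a,b}\mathrm{vol}_{S^2}$. Put $\mu=i\lambda_a$ and $\kappa=ik_{a,b}$ on $\ell_{a,b}$. Under an $\mathrm{SU}(N)$ isomorphism of $E|_{\mathbb R^3\setminus0}$ with the pullback of $E^\infty$,*
$$\begin{aligned}
\nabla&=dr\otimes\partial_r+\nabla^\infty+r^{-2}\mathcal R_1,\\
\Phi&=\mu-\frac{\kappa}{2r}+r^{-2}\mathcal R_2,\\
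\nabla\Phi&=\frac{\kappa}{2r^2}\,dr+r^{-3}\mathcal R_3,
\end{aligned}$$
*where $|\nabla^l\mathcal R_i|\le C_l\,r^{-l}$ for $r\ge1$ and every $l\ge0$. The energy is*
$$\frac1{4\pi}\int_{\mathbb R^3}\big(|F_\nabla|^2+|\nabla\Phi|^2\big)=\sum_a\lambda_ak_a.$$

**Relation to [CN].** This contains [CN, Theorem 5.1], which asserts boundedness of $\nabla^l\mathcal R_i$ for $l=0,1$. As in that paper, we work in the gauge where the connection on each interval is trivial. A gauge transformation smooth up to the endpoints preserves (N2) and (N3), because any commutator with $J_j$ has zero compression to $Z_a$.

Their Nahm matrices, quaternion units and residues are our $-iX_j$, $-i\sigma_j$ and $-2iJ_j$. Their framing identifies the two copies of $Z_a$. Their $Y^+_{a-1}$ and $\mathfrak B_a$ are our $W_a$ and $B_a$. Their operator is $D_x$ followed by multiplication by $i$ on $\mathcal L$, which gives an isomorphic pair $(\nabla,\Phi)$. Their pole expansions imply (N2). We do not need their block-diagonality assumptions on the constant terms.

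Their jump condition is printed as (N3) with $q_a=0$. Read literally, this forces $B_a=0$, by taking traces. The usual jump condition constrains only the part of $B_a^*B_a$ that is trace-free on $\mathbb C^2$, and this is (N3). The theorem covers both readings.

## 3. The Bogomolny equation

**Lemma 1.** *The operator $D_x:\mathcal D\to\mathcal H$ is bounded and bounded below, and*
$$\|D_x\psi\|^2=\|\dot\psi\|^2+\sum_j\|(x_j-X_j)\psi\|^2+\sum_a\big\langle\psi(\lambda_a),(q_a\otimes1)\psi(\lambda_a)\big\rangle.\tag{1}$$

*Proof.* The components of $\psi$ orthogonal to $Z_a\otimes\mathbb C^2$ vanish at $\lambda_a$. So $D_x$ is bounded, by (N2) and Hardy's inequality.

Put $A=(x-X)\cdot\sigma$. Condition (N1) says that $A^2-\dot A=\sum_j(x_j-X_j)^2$. Hence
$$|\dot\psi+A\psi|^2=|\dot\psi|^2+\sum_j|(x_j-X_j)\psi|^2+\frac d{dt}\langle\psi,A\psi\rangle.$$
Integrate this. By Cauchy–Schwarz, the components that vanish at $\lambda_a$ are $o(|t-\lambda_a|^{1/2})$, so they contribute no boundary term. The boundary terms at $\lambda_a$ therefore add up to
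$$\big\langle\psi(\lambda_a),\big(X(\lambda_a+)-X(\lambda_a-)\big)\cdot\sigma\,\psi(\lambda_a)\big\rangle.$$
Adding $|B_a\psi(\lambda_a)|^2$ and using (N3) gives (1).

Finally, $|\psi|$ is continuous on $[\lambda_1,\lambda_n]$ and vanishes at $\lambda_1$. Thus $\|\psi\|\le(\lambda_n-\lambda_1)\|\dot\psi\|$, while $\|\dot\psi\|\le\|D_x\psi\|$ by (1). ∎

So $D=D_x$ has closed range and a bounded left inverse $Q:\mathcal H\to\mathcal D$ with
$$QD=1,\qquad DQ=1-P,\qquad QP=0.\tag{2}$$
Explicitly, $Q=(D^\dagger D)^{-1}D^\dagger$, where $D^\dagger:\mathcal H\to\mathcal D$ is the Hilbert space adjoint. Since $D_x$ is affine in $x$, both $Q$ and $P$ are smooth in operator norm. Thus $E$ is a smooth bundle of constant rank. From now on we also regard $Q$ as an operator on $\mathcal H$, with adjoint $Q^*$.

**Lemma 2.** $F_\nabla=*\nabla\Phi$.

*Proof.* Let $\sigma_j$ act by zero on $W$, and put $G=QQ^*$. By (2), $Gf$ is the unique element of $\mathcal D$ such that $\langle D\psi,DGf\rangle=\langle\psi,f\rangle$ for all $\psi\in\mathcal D$. Polarizing (1) gives $\langle D\sigma_j\psi,D\psi'\rangle=\langle D\psi,D\sigma_j\psi'\rangle$. Hence $G$ commutes with each $\sigma_j$.

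On $\mathcal D$ we have $PD=0$, $\partial_jD=\sigma_j$ and $Dt-tD=1$. Therefore $(\partial_jP)D=-P\sigma_j$ and $PtD=-P$. Multiplying on the right by $Q$ gives
$$P\,\partial_jP=(\partial_jP)(1-P)=-P\sigma_jQ,\qquad Pt(1-P)=-PQ.$$
These identities and their adjoints give
$$F_{12}=P[\partial_1P,\partial_2P]P=P(\sigma_1G\sigma_2-\sigma_2G\sigma_1)P=2iP\sigma_3GP,$$
$$\nabla_3\Phi=iP(\partial_3P)tP+iPt(\partial_3P)P=iP(\sigma_3G+G\sigma_3)P=2iP\sigma_3GP.$$
The other components follow by cyclic permutation. ∎

## 4. The scale-invariant model

Give each point $\lambda_a$ its own copy of the real line, with coordinate $s=t-\lambda_a$. The fibre is $\mathbb C^{m_{a-1}}\otimes\mathbb C^2$ for $s<0$ and $\mathbb C^{m_a}\otimes\mathbb C^2$ for $s>0$. On the disjoint union of these $n$ lines define $\mathcal L^0$, $\mathcal H^0=\mathcal L^0\oplus W$ and $\mathcal D^0$ as before, with the same matching condition at each $s=0$. Put
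$$D^0_x\psi=\big(\dot\psi+(x+J/s)\cdot\sigma\,\psi,\ 0\big).$$

This is the operator for the data $X=-J/s$, $B_a=0$, which satisfy (N1)–(N3) with $q_a=0$. Identity (1) still holds, because $H^1$ functions vanish at infinity. With Hardy's inequality it gives
$$\|\dot\psi\|\le\|D_x^0\psi\|,\qquad |x_j|\,\|\psi\|\le\|(x_j+J_j/s)\psi\|+\|J_j\psi/s\|\le C\|D^0_x\psi\|.$$
So for $x\ne0$ there is a left inverse $Q^0_x$ as in (2), smooth in $x$. Let $E^0_x=(\operatorname{ran}D^0_x)^\perp$.

The operator $D^0_x$ is an orthogonal sum of pieces of three kinds, and $Q^0_x$ splits accordingly.

1. The *free operator* $\partial_s+x\cdot\sigma$ on $H^1(\mathbb R,Z_a\otimes\mathbb C^2)$. It is invertible for $x\neq0$, since its Fourier symbol $i\xi+x\cdot\sigma$ is $\sqrt{\xi^2+r^2}$ times a unitary.
2. The map $0\to W_a$, with cokernel $W_a$.
3. For each $k=k_{a,b}\ne0$, a *half-line piece*. Its domain is $H^1_0$ of the half-line $\{ks<0\}$, with values in $R_{a,b}\otimes\mathbb C^2$.

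**Lemma 3.** *The cokernel of a half-line piece is spanned by the unit vector*
$$v_x(s)=c_k\,r^{|k|/2}|s|^{(|k|-1)/2}e^{-r|s|}\,u(\omega).$$
*Here $c_k>0$ is a constant, and $u(\omega)$ is a unit vector in the $k/2$-eigenline of $\omega\cdot L$, where $L=J+\sigma/2$. These eigenlines form a bundle $\ell_{a,b}$ over $S^2$ whose projected connection has curvature $\frac i2k\,\mathrm{vol}_{S^2}$.*

*Proof.* By rotation invariance, take $\omega=(0,0,1)$. Test functions are dense in $H^1_0$, so the cokernel consists of the $L^2$ solutions of
$$\dot v=\Big(r\sigma_3+\frac{J_3\sigma_3+\Lambda}{s}\Big)v,\qquad \Lambda=J_1\sigma_1+J_2\sigma_2=\begin{pmatrix}0&J_-\\J_+&0\end{pmatrix},$$
where $J_\pm=J_1\pm iJ_2$. Since $[J_3,J_\pm]=\pm J_\pm$, we have the anticommutators $\{\Lambda,\sigma_3\}=0$ and $\{\Lambda,J_3\sigma_3\}=-\Lambda$. Hence
$$\frac d{ds}\big(s\langle v,\Lambda v\rangle\big)=2|\Lambda v|^2.$$
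Thus $s\langle v,\Lambda v\rangle$ is monotone. Its limits at both ends of the half-line are zero, because $\langle v,\Lambda v\rangle$ is integrable and $1/s$ is integrable at neither end. So $\Lambda v=0$.

Write $v=(v_+,v_-)$. Then $J_\pm v_\pm=0$, so $v_\pm$ lies in the extreme weight line $J_3=\pm\nu$, where $\nu=(|k|-1)/2$. The equation becomes $\dot v_\pm=(\pm r+\nu/s)v_\pm$, whose solutions are the multiples of $|s|^\nu e^{\pm rs}$. Only $v_+$ is square integrable on $s<0$, and only $v_-$ on $s>0$. This gives $v_x$.

The curvature is the calculation of [Be]. In oriented normal coordinates $y$ at the north pole, $\exp(iy_2L_1-iy_1L_2)u$ is a unit section of $\ell_{a,b}$. So the curvature there is
$$\langle\partial_1u,\partial_2u\rangle-\langle\partial_2u,\partial_1u\rangle=\langle u,[L_1,L_2]u\rangle=ik/2.\qquad∎$$

For $k_{a,b}=0$, let $\ell_{a,b}$ be the trivial bundle spanned by the corresponding basis vector of $W_a$. This defines $(E^\infty,\nabla^\infty)$, whose curvature is $\frac12\kappa\,\mathrm{vol}_{S^2}$.

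Cover $S^2$ by the interiors of finitely many closed discs. Work on the cone over one disc, and choose each $u(\omega)$ smoothly there. The vectors $v_x$ and the basis vectors of $W$ are the columns of an isometry $V_x:\mathbb C^N\to\mathcal H^0$ with image $E^0_x$. The columns lie in fixed, mutually orthogonal subspaces, and the scalar factor of $v_x$ is real with norm one. Therefore
$$\Gamma^\infty:=V^*dV$$
is the pullback of the connection matrix of $\nabla^\infty$.

**Notation.** Let $f$ be a smooth matrix- or operator-valued function on the cone. We write $f=\mathcal O(r^p)$ if, for large $r$,
$$\|\partial_x^\alpha f\|\le C_\alpha r^{p-|\alpha|}\quad\text{for every multi-index }\alpha.$$
Equivalently, all iterated derivatives of $f$ by $r\partial_r$ and by angular coordinates are bounded by multiples of $r^p$. For forms, the notation refers to Cartesian components. Orders add under products, and $d$ lowers the order by one. If $p<0$, the Neumann series and the Leibniz rule give $(1+f)^{-1}=1+\mathcal O(r^p)$. If $p<-1$, then $\int_r^\infty f(\rho\omega)\,d\rho=\mathcal O(r^{p+1})$.

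Define $B:\mathcal D^0\to W\subset\mathcal H^0$ by applying $B_a$ to the value at $s=0$ on the $a$-th line.

**Lemma 4.** *As operators into $\mathcal H^0$,*
$$V=\mathcal O(1),\qquad Q^0=\mathcal O(r^{-1}),\qquad BQ^0=\mathcal O(r^{-1/2}),\qquad BQ^0\,dV=0.$$

*Proof.* For $c>0$, let $\delta_c$ be the unitary that sends $\psi(s)$ to $c^{1/2}\psi(cs)$ and fixes $W$. Then $D^0_{cx}\delta_c=c\,\delta_cD^0_x$ and $B\delta_c=c^{1/2}B$. Together with the formula for $v_x$, this gives
$$V_{cx}=\delta_cV_x,\qquad Q^0_{cx}=c^{-1}\delta_cQ^0_x\delta_c^{-1},\qquad BQ^0_{cx}=c^{-1/2}BQ^0_x\delta_c^{-1}.$$
Differentiate in $x$ with $c$ fixed, and then set $|x|=1$. The three estimates follow by compactness of the disc.

The columns of $V$ in $W$ are constant, so $dV$ takes values in the half-line pieces. The operator $Q^0$ maps these into $H^1_0$, where $B$ vanishes. ∎

## 5. Excision

Let $D^{\rm fr}_x=\partial_t+x\cdot\sigma$ be the free operator on
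$$\mathcal L^{\rm fr}=\bigoplus_{a=1}^{n-1}L^2(\mathbb R,\mathbb C^{m_a}\otimes\mathbb C^2),$$
with domain $H^1$.

**Lemma 5.** *There is a unitary $U:\mathcal H^0\to\mathcal H\oplus\mathcal L^{\rm fr}$ that maps $\mathcal D^0$ onto $\mathcal D\oplus H^1$, commutes with bounded functions of $t$, and satisfies*
$$U^{-1}(D_x\oplus D_x^{\rm fr})U=D^0_x+M+B,$$
*where $M$ is a bounded operator on $\mathcal L^0$. Neither $U$ nor $M$ depends on $x$.*

*Proof.* Let $U$ be the identity on $W$. An element of $\mathcal L^0$ consists, for each $a<n$, of two functions with values in $\mathbb C^{m_a}\otimes\mathbb C^2$:

* $f$ on $\{t>\lambda_a\}$, the right half of line $a$;
* $g$ on $\{t<\lambda_{a+1}\}$, the left half of line $a+1$.

Extend both by zero to $\mathbb R$. For small $\epsilon>0$, choose a smooth real function $\theta$ equal to $0$ for $t\le\lambda_a+\epsilon$ and to $\pi/2$ for $t\ge\lambda_{a+1}-\epsilon$. Set
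$$U(f,g)=(\psi,\phi)=(f\cos\theta+g\sin\theta,\ -f\sin\theta+g\cos\theta).$$
This pointwise rotation gives $(f,g)$ for $t\le\lambda_a+\epsilon$ and $(g,-f)$ for $t\ge\lambda_{a+1}-\epsilon$. So it is a unitary onto the pairs with $\psi\in L^2(I_a)$ and $\phi\in L^2(\mathbb R)$. It and its inverse preserve $H^1$ regularity on the respective intervals. The endpoint values of $\psi$ are $f(\lambda_a)$ and $g(\lambda_{a+1})$, so the matching conditions correspond, and so do the terms $B_a$.

The rotation commutes with $x\cdot\sigma$. Conjugating $\partial_t$ by it adds $\dot\theta$ times a constant matrix. The rest of $M$ is multiplication by
$$-U^{-1}(X\cdot\sigma\oplus0)U-J\cdot\sigma/s.$$
Near $s=0$ on each model line this equals $-(X+J/s)\cdot\sigma$, which is bounded by (N2). Elsewhere both terms are bounded. ∎

For $x\ne0$ the free operator is invertible. So $U$ identifies $E_x$ with
$$\big(\operatorname{ran}(D^0_x+M+B)\big)^\perp\subset\mathcal H^0.$$
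We use this identification from now on. Since $U$ is independent of $x$, the connection $\nabla$ is still the orthogonal projection of $d$.

## 6. Proof of the theorem

Smoothness and the Bogomolny equation were proved in Section 3.

**Step 1: the rank.** Put $K=(M+B)Q^0$. By Lemma 4 and (2),
$$K=\mathcal O(r^{-1/2}),\qquad KV=0,\qquad K\,dV=MQ^0\,dV=\mathcal O(r^{-2}).\tag{3}$$
Since $Q^0D^0=1$, we have
$$D^0+M+B=(1+K)D^0.$$
Thus $\psi\in E_x$ if and only if $(1+K_x^*)\psi\in E^0_x$. For large $r$ the operator $1+K^*$ is invertible, so
$$Y=(1+K^*)^{-1}V=\mathcal O(1)$$
is a frame of $E$. In particular, $E$ has rank $N$.

**Step 2: the connection.** Write $Y=V+S$, so that $S=-K^*Y$. By (3),
$$S=\mathcal O(r^{-1/2}),\qquad V^*S=0,\qquad S^*dV=-Y^*K\,dV=\mathcal O(r^{-2}).$$
Differentiating $V^*S=0$ gives $V^*dS=-(S^*dV)^*$. Therefore
$$Y^*Y=1+S^*S=1+\mathcal O(r^{-1}),$$
$$Y^*dY=\Gamma^\infty+S^*dV-(S^*dV)^*+S^*dS=\Gamma^\infty+\mathcal O(r^{-2}).$$
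Since $\Gamma^\infty=\mathcal O(r^{-1})$, the connection matrix in the frame $Y$ is
$$\Gamma=(Y^*Y)^{-1}Y^*dY=\Gamma^\infty+\mathcal O(r^{-2}).$$

**Step 3: the radial gauge.** The form $\Gamma^\infty$ has no radial component, so $\gamma=\Gamma(\partial_r)=\mathcal O(r^{-2})$. The equation $\partial_rh=-\gamma h$ has the solution
$$h(r\omega)=1+\sum_{p\ge1}\int_{r<\rho_1<\dots<\rho_p}\gamma(\rho_1\omega)\cdots\gamma(\rho_p\omega)\,d\rho_1\cdots d\rho_p.$$
An angular derivative of order $l\ge0$ of the $p$-th term is bounded by $p^l(C_l/r)^p/p!$. So $h-1$ and its angular derivatives are bounded by multiples of $1/r$. The equation $r\partial_rh=-r\gamma h$ then bounds the remaining derivatives inductively. Thus $h=1+\mathcal O(r^{-1})$.

The frame $\Psi=Yh$ is parallel along rays, and $\Psi-V\to0$ as $r\to\infty$. Its Gram matrix is constant along rays and tends to $1$, so $\Psi$ is orthonormal. Its connection matrix has no radial component and equals
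$$h^{-1}\Gamma h+h^{-1}dh=\Gamma^\infty+\mathcal O(r^{-2}).\tag{4}$$

Parallel transport is isometric, so $\Psi$ is the only radially parallel frame with $\Psi-V\to0$. A change of frame $V\mapsto Vg(\omega)$ therefore replaces $\Psi$ by $\Psi g(\omega)$. Hence the frames on the different cones define a single unitary isomorphism from the pullback of $E^\infty$ to $E$. Radial parallel transport extends it to $\mathbb R^3\setminus0$. Equation (4) is the first expansion in the theorem.

**Step 4: the Higgs field.** Taking the curvature of (4) gives $F_\nabla=\frac12\kappa\,\mathrm{vol}_{S^2}+\mathcal O(r^{-3})$. By Lemma 2,
$$\nabla\Phi=*F_\nabla=\frac{\kappa}{2r^2}\,dr+\mathcal O(r^{-3}).\tag{5}$$

To integrate this we need only the limit of $\Phi$. Let $\beta$ be a bounded continuous function on $\mathbb R$ that equals $t$ on $[\lambda_1,\lambda_n]$. Since $U$ commutes with $\beta(t)$, the matrix of $\Phi$ is $i\Psi^*\beta(t)\Psi$. The matrix $V^*\beta(t)V$ is diagonal. Its entries are $\lambda_a$ for the columns in $W_a$, and
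$$\int\beta(\lambda_a+s/r)\,|v_\omega(s)|^2\,ds$$
for the others. These integrals tend to $\lambda_a$ by dominated convergence. As $\Psi-V\to0$, we get $\Phi\to\mu$ along every ray.

In the radial gauge $\nabla_{\partial_r}\Phi=\partial_r\Phi$. Integrating (5) from infinity gives
$$\Phi=\mu-\frac\kappa{2r}+\mathcal O(r^{-2}).\tag{6}$$

Equations (4)–(6) say that each $\mathcal R_i$ is $\mathcal O(1)$. The connection matrix is $\mathcal O(r^{-1})$, so $|\nabla^l\mathcal R_i|\le C_lr^{-l}$ for every $l$.

**Step 5: the structure group and the energy.** The Bianchi identity and Lemma 2 give $\nabla^*\nabla\Phi=0$. So $\operatorname{tr}\Phi$ is harmonic. It tends to $\operatorname{tr}\mu=0$ at infinity, so it vanishes. Hence $\operatorname{tr}F_\nabla=0$, and $\det E$ has a parallel unit section $e$ on $\mathbb R^3$. This reduces the structure group to $\mathrm{SU}(N)$.

In the radial gauge, $e$ is independent of $r$, so it is a section of $\det E^\infty$. The Euclidean norm of the pulled-back form $\nabla^\infty e$ is homogeneous of degree $-1$, and by (4) it is at most $Cr^{-2}$. So $\nabla^\infty e=0$. Thus $\nabla^\infty$ is an $\mathrm{SU}(N)$ connection, and the isomorphism of Step 3 is special unitary.

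Finally, Lemma 2, Stokes' theorem, (5) and (6) give
$$\frac1{4\pi}\int_{\mathbb R^3}\big(|F_\nabla|^2+|\nabla\Phi|^2\big)=\frac1{2\pi}\lim_{\rho\to\infty}\int_{r=\rho}\langle\Phi,\nabla_{\partial_r}\Phi\rangle=-\operatorname{tr}(\mu\kappa)=\sum_a\lambda_ak_a.\qquad∎$$
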